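\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Ndb}{\mathbb N}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Duality, multipliers, and matrix norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the theorem of Blecher and Magajna that left multipliers
of dual operator spaces are weak$^*$ continuous. The theorem holds for
spaces of operators with values in any superreflexive Banach space, and
this characterizes superreflexivity. For an operator space, weak$^*$
closedness of the ball of $N \times 1$ columns already forces the
discontinuity of a contractive left multiplier to be at most $N^{-1/2}$.
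This order is optimal, so that no finite matrix size suffices for
continuity. For unital operator spaces, by contrast, $2 \times 2$
matrices suffice, and for unital algebras $2 \times 1$ matrices do. We
also find the sharp asymptotic form of the theorem for spaces which are
nearly dual. Applications include Sakai's theorem for algebras acting on
subquotients of $L^p$, and Tomiyama's theorem for $2$-contractive
projections on nonselfadjoint algebras.
\end{abstract}

\maketitle

\section{Introduction}

A predual of a space of operators need not have anything to do with the
space on which the operators act. It is therefore remarkable when
multiplication turns out to respect the weak$^*$ topology. The basic
result of this kind is due to Blecher and Magajna
\cite[Theorem 4.1]{BM}: if $X \subset B(H)$ is completely isometric to
the dual of an operator space, and if $a \in B(H)$ satisfies
$aX \subset X$, then $x \mapsto ax$ is $w^*$-continuous on $X$. Unital
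algebras had been treated earlier in \cite{B}, and adjointable
multipliers in \cite{BEZ}. The proof in \cite{BM} passes through the
injective envelope. It thus needs a Hilbert space, all of the matrix
norms, and exact isometry. In the sequel \cite{BM2} it is shown that a
Banach space predual is not enough, even for a commutative unital
algebra. Here we determine how far each of these three requirements can
be relaxed.

Our main result is that the Hilbert space may be replaced by any
superreflexive space $F$, such as $L^p$ for $1<p<\infty$, and that only
the norms of columns matter. No larger class will do: if $F$ is not
superreflexive then the theorem fails on $\ell^p(F)$. The proof is
elementary, apart from a martingale inequality of Pisier.

For operator spaces we obtain two quantitative theorems, each of which
has the theorem of \cite{BM} as its limiting case. They are stated in
terms of a number $d(T)$, defined below, which measures the
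$w^*$-discontinuity of a map $T$. Let $T$ be left multiplication by a
contraction. If the ball of $N \times 1$ columns is $w^*$-closed, then
$d(T) \leq N^{-1/2}$, and $d(T) \geq (2N+1)^{-1/2}$ can occur. If instead
$X$ is $(1+\epsilon)$-completely isomorphic to a dual operator space,
then the supremum of the possible values of $d(T)$ is
$(\pi+o(1))/\log(1/\epsilon)$.

An identity changes the picture. We show that if $X$ is unital, then all
its left multipliers are $w^*$-continuous as soon as the ball of $M_2(X)$
is $w^*$-closed. For a unital algebra even $2 \times 1$ columns are
enough. By \cite[Theorem 3.2]{BM2}, the number $2$ cannot be lowered to
$1$. These results hold on every uniformly smooth space.

The examples which show sharpness are built in Section 2. Section 3
contains the inequality behind the main theorem, which is proved in
Section 4. The quantitative results are in Section 5, and the unital
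ones in Section 6. In Section 7 we apply them to characterize
$w^*$-closed algebras of operators.

We end this introduction by fixing terminology. Scalars are complex. By
a {\em predual} of a Banach space $X$ we mean a closed subspace
$X_* \subset X^*$ for which the canonical map $X \to (X_*)^*$ is an
isomorphism. This map is isometric exactly when $\Ball(X)$ is
$w^*$-closed. For $T \in B(X)$ set
$$
d(T) \; = \; \sup \{ \dist(f \circ T, X_*) : f \in X_*, \ \|f\| \leq 1 \},
$$
where norms and distances are those of $X^*$. Thus $T$ is
$w^*$-continuous if and only if $d(T)=0$. Call $z \in X$ a {\em singular
limit} of $T$ if there is a net $(x_\alpha)$ in $\Ball(X)$ with
$x_\alpha \to 0$ and $Tx_\alpha \to z$ in the $w^*$-topology. Then
\begin{equation} \label{dT}
d(T) = \sup \{ |f(z)| : f \in \Ball(X_*), \ z \text{ a singular limit of } T \}.
\end{equation}
Indeed, let $g \in X^*$. Every $w^*$-null net in $\Ball(X)$ satisfies
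$\limsup |g(x_\alpha)| \leq \dist(g,X_*)$. Conversely, there is an
$\eta \in \Ball(X^{**})$ annihilating $X_*$ with
$\eta(g) = \dist(g,X_*)$, and Goldstine's theorem then gives such a net
with $g(x_\alpha) \to \dist(g,X_*)$. Take $g = f \circ T$, and pass to a
subnet along which $Tx_\alpha$ converges.

Let $E,F$ be Banach spaces, let $X$ be a closed subspace of $B(E,F)$, and
fix $1 \leq p<\infty$. We norm $M_{m,n}(X)$ as a subspace of
$B(\ell^p_n(E),\ell^p_m(F))$. In particular a column has norm
$$
\|(y_1,\dots,y_m)\|_c \; = \; \sup_{\xi \in \Ball(E)}
\Bigl( \sum_l \|y_l \xi\|^p \Bigr)^{1/p} .
$$
Suppose that a predual of $X$ is given. We say that $X$ is {\em
$(m,n)$-dual with constant $\lambda$} if entrywise $w^*$-limits of nets in
$\Ball(M_{m,n}(X))$ have norm at most $\lambda$. If no constant is
mentioned then $\lambda=1$. This property passes to smaller $m$ and $n$.
We say that $X$ is {\em column dual} (with constant $\lambda$) if it is
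$(m,1)$-dual (with constant $\lambda$) for all $m$, and {\em completely
dual} if it is $(m,n)$-dual for all $m,n$. A {\em left multiplier} of $X$
is a map $Tx=ax$, where $a \in B(F)$ and $aX \subset X$. It is a {\em
contractive left multiplier} if one may take $\|a\| \leq 1$.

When we speak of {\em operator spaces} or {\em operator algebras}, $E$
and $F$ are Hilbert spaces and $p=2$. In this case, by Le Merdy's
criterion \cite{LM1}, $X$ is completely dual if and only if its predual
is an operator space predual. A left multiplier of an abstract operator
space is by definition one of the above form in some completely
isometric representation \cite[Section 4.5]{BLM}. Since our hypotheses
depend only on the matrix norms, our results apply to these too.

A space $F$ is {\em superreflexive} if every Banach space finitely
representable in $F$ is reflexive. In this case $F^*$, the spaces
$\ell^p(F)$ for $1<p<\infty$, and their ultrapowers are superreflexive.
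See \cite{Pi2} for these facts, and for uniform convexity and smoothness.

\section{Partially dual spaces}

As in \cite{BM2}, our examples are renormings of $\ell^1 = c_0^*$, and
the discontinuity comes from the summing functional. We index the basis
$(e_i)$ of $\ell^1$ by $\Ndb_0 = \{0\} \cup \Ndb$, and write $P_k$ for the
coordinate projection onto the span of $e_0,\dots,e_k$. Put
$x(I)=\sum_{i \in I} x_i$, so that $\sup_I |x(I)| \geq \|x\|_1/4$.

\begin{lemma} \label{diag}
Let $(u_\nu)_{\nu \in \Lambda}$ be contractions from $\ell^1$ to $F$ such
that $\sup_\nu \|u_\nu x\|$ is an equivalent norm on $\ell^1$. Let $X$ be
$\ell^1$, with predual $c_0$, embedded in
$B(\ell^p(\Lambda),\ell^p(\Lambda;F))$ by
$\sigma(x) \xi = (\xi_\nu u_\nu x)_\nu$. Then
$$
\|(y_1,\dots,y_m)\|_c^p = \sup_\nu \sum_l \|u_\nu y_l\|^p .
$$
If every $P_k$ has norm at most $\lambda$ on $M_{m,1}(X)$, then the same
is true on $M_{m,n}(X)$, and $X$ is $(m,n)$-dual with constant $\lambda$,
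for all $n$.
\end{lemma}

\begin{proof}
The norm of a block diagonal operator between $\ell^p$-sums is the
supremum of the norms of its blocks. This gives the formula. It also
shows that $\|y\| = \sup \{ \|y \xi\|_c : \xi \in \Ball(\ell^p_n) \}$ for
$y \in M_{m,n}(X)$, which gives the bound for $P_k$. If $y_\alpha \to y$
entrywise in the $w^*$-topology and $\|y_\alpha\| \leq 1$, then
$P_k y_\alpha \to P_k y$ in norm, so that $\|P_k y\| \leq \lambda$.
Finally, $P_k y \to y$ in norm.
\end{proof}

\begin{proposition} \label{exN}
For each $N \in \Ndb$ there is an operator space which is $(N,n)$-dual for
all $n$, and which has a contractive left multiplier $T$ with
$d(T) \geq (2N+1)^{-1/2}$. There is also an operator algebra which is
$(N,n)$-dual for all $n$, and whose product is not separately
$w^*$-continuous.
\end{proposition}

\begin{proof}
Let $K=2N+1$. For each partition $\nu=(I_1,\dots,I_K)$ of $\Ndb$ into $K$
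possibly empty sets, define
$$
u_\nu x = (x_0, x(I_1),\dots,x(I_K)) \in \ell^2_{K+1} ,
$$
and let $X$ be as in Lemma \ref{diag}. We regard a column
$y \in M_{N,1}(X)$ as a summable sequence in $\Cdb^N$. We claim that given
$y$, $\nu$ and $k$, there is a partition $(J_1,\dots,J_K)$ with
\begin{equation} \label{merge}
\sum_{j=1}^K \|(P_k y)(I_j)\|^2 \; \leq \; \sum_{j=1}^K \|y(J_j)\|^2 .
\end{equation}
Consider the $K+1$ sets $I_j \cap [1,k]$ and $\Ndb \cap (k,\infty)$. The
sums of $y$ over these sets are $2N+2$ vectors $w_j$ in
$\Cdb^N=\Rdb^{2N}$, so they are affinely dependent over $\Rdb$. Hence some
vector is a convex combination of each of two disjoint subfamilies.
Taking its inner product with itself shows that
${\rm Re} \langle w_i,w_j \rangle \geq 0$ for some $i \neq j$. Uniting
these two sets does not decrease the sum of the squared norms, which
proves (\ref{merge}). (Such merging arguments are familiar in clustering
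problems, see e.g.\ \cite{KN}.) By the lemma, $X$ is $(N,n)$-dual for all
$n$.

Let $a$ act on each copy of $\ell^2_{K+1}$ as the contraction
$$
(t_0,\dots,t_K) \mapsto (K^{-1/2}(t_1+\dots+t_K),0,\dots,0).
$$
Then $a\sigma(x)=\sigma(Tx)$, where $Tx=K^{-1/2}x(\Ndb)e_0$. The sequence
$(e_i)$ is $w^*$-null and lies in $\Ball(X)$, and $x \mapsto x_0$ lies in
$\Ball(X_*)$. By (\ref{dT}), $d(T) \geq K^{-1/2}$.

Since $a^2=0$, the matrices
$$
\begin{bmatrix} \beta a & \sigma(x) \\ 0 & 0 \end{bmatrix},
\qquad \beta \in \Cdb, \ x \in X,
$$
form an operator algebra $A$, with predual $\Cdb \oplus c_0$. The square
of the norm of $(\beta,x) \in M_{N,n}(A)$ is the supremum of
$$
\|\beta \eta + x_0 \xi\|^2 + \sum_j \|x(I_j)\xi\|^2
$$
over all $\nu$ and all $\xi,\eta \in \Cdb^n$ with
$\|\xi\|^2+\|\eta\|^2 \leq 1$. By (\ref{merge}) applied to $y=x\xi$, this
norm does not increase when $x$ is replaced by $P_k x$. As in the lemma,
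$A$ is $(N,n)$-dual. Left multiplication by the element $(1,0)$ is the map
$(\beta,x) \mapsto (0,Tx)$, which is not $w^*$-continuous.
\end{proof}

The next example uses a damped form of the classical factorization of
the triangular matrix of ones by means of the series $(1-t)^{-1/2}$
(cf.\ \cite{Ben}).

\begin{proposition} \label{exlam}
For each $\lambda>1$ there is an operator space which is
$\lambda$-completely isomorphic to a dual operator space, and which has a
contractive left multiplier $T$ satisfying, for the resulting predual,
$$
d(T) \; \geq \; \frac{\pi - o(1)}{\log(1/(\lambda-1))}
\qquad (\lambda \to 1).
$$
\end{proposition}

\begin{proof}
Let $r=1/\lambda$, and define $a_n$, $b_n$ and $L$ by
$$
(1-t)^{-1/2}=\sum_{n \geq 0} a_n t^n, \qquad
\frac{(1-r^2t)^{1/2}}{1-t}=\sum_{n \geq 0} b_n t^n, \qquad
L=\sum_{n \geq 0} a_n^2 r^{2n}.
$$
The $a_n$ decrease and $a_n^2 \sim 1/(\pi n)$, so that
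$L \sim \pi^{-1}\log(1/(\lambda-1))$. Write
$(1-t)^{1/2}=1-\sum_{j \geq 1}\gamma_j t^j$. Here $\gamma_j>0$,
$\sum_j \gamma_j=1$, and $a_n=1-\sum_{j \leq n}\gamma_j$. Therefore
$$
0 \; \leq \; b_n = a_n+\sum_{j \leq n}\gamma_j(1-r^{2j})
\; \leq \; a_n+\sqrt{1-r^2}.
$$
Define $v_n \in \ell^2(\Ndb_0)$ by $v_n(m)=r^m b_{n-m}$ for $m \leq n$, and
$v_n(m)=0$ for $m>n$. By the triangle and rearrangement inequalities,
$$
\|v_n\| \; \leq \; \Bigl(\sum_{m \leq n} r^{2m}a_{n-m}^2\Bigr)^{1/2}+1
\; \leq \; \sqrt{L}+1 \; =: \; M .
$$
The functional $\psi(v)=\sum_m a_m r^m v(m)$ has norm $\sqrt L$. Moreover
$\psi(v_n)=1$ for all $n$, since $\psi(v_n)$ is the $n$th coefficient of
$(1-r^2t)^{-1/2}\sum_j b_jt^j=(1-t)^{-1}$.

For each function $\nu : \Ndb \to \Ndb_0$ put
$$
u_\nu x=\Bigl(x_0, \; M^{-1}\sum_{i \geq 1}x_i v_{\nu(i)}\Bigr)
\in \Cdb \oplus_2 \ell^2 .
$$
Since $v_0$ and $v_1$ are linearly independent, these maps define an
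equivalent norm. Let $X$ be as in Lemma \ref{diag}. The backward shift
takes $v_{n+1}$ to $rv_n$, and $v_0$ to $0$. Given $\nu$ and $k$, let
$\nu'(i)=\nu(i)+1$ for $i \leq k$, and $\nu'(i)=0$ for $i>k$. It follows
that $\|u_\nu P_k x\| \leq \lambda \|u_{\nu'}x\|$ for all $x$. Thus
$\|P_k\|_{\rm cb} \leq \lambda$. The matrix norms $\sup_k \|P_k y\|$
therefore lie between $\|y\|$ and $\lambda\|y\|$. They define an operator
space structure whose balls are $w^*$-closed, that is, a dual operator
space.

The contraction $(t,v) \mapsto (L^{-1/2}\psi(v),0)$, acting on each block,
implements the multiplier $Tx=(M\sqrt L)^{-1}x(\Ndb)e_0$. As in the last
proof, $d(T) \geq (L+\sqrt L)^{-1}$.
\end{proof}

\begin{proposition} \label{exF}
Let $1<p<\infty$, and suppose that $F$ is not superreflexive. Then there
is a completely dual space $X \subset B(\ell^p,\ell^p(F))$ with a left
multiplier which is not $w^*$-continuous.
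\end{proposition}

\begin{proof}
Some nonreflexive space is finitely representable in $F$. By local
reflexivity so is its bidual $G$, which is a nonreflexive dual space.
Choose $\varphi \in G^*$ at distance $2$ from the predual of $G$, and let
$S=\{g \in \Ball(G) : \varphi(g)=1\}$. As in the proof of (\ref{dT}),
there is a $w^*$-null net in $\Ball(G)$ along which $\varphi$ tends to $2$.
Dividing by the values of $\varphi$, we obtain a $w^*$-null net
$(g_\alpha)$ in $S$.

Let ${\mathcal W}$ be the set of operators $w : \ell^1 \to G$ for which
$\{we_i : i \geq 0\}$ is a finite subset of $S$. For
$y_1,\dots,y_m \in \ell^1$ put
$$
\Phi(y_1,\dots,y_m)=\sup_{w \in {\mathcal W}}\sum_l\|wy_l\|^p .
$$
The set $S$ has two distinct points, and these are linearly independent.
Hence for $m=1$, $\Phi^{1/p}$ is an equivalent norm. Given $w$ and $k$,
let $w_\alpha \in {\mathcal W}$ agree with $w$ on $e_0,\dots,e_k$, and take
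the other $e_i$ to $g_\alpha$. Then $w_\alpha y \to wP_k y$ in the
$w^*$-topology of $G$. Since the norm of $G$ is $w^*$-lower
semicontinuous, $\Phi(P_k y_1,\dots,P_k y_m) \leq \Phi(y_1,\dots,y_m)$.

Now consider the maps $Rw$, where $w \in {\mathcal W}$ and
$R : {\rm Ran}(w) \to F$ is linear with
$\|g\|/2 \leq \|Rg\| \leq \|g\|$. By finite representability, these maps
give the same suprema $\Phi$. By separability of $\ell^1$, so does some
sequence $(u_\nu)$ of them. Lemma \ref{diag} yields a completely dual
space $X$. If $u_\nu=Rw$, extend the functional $Rg \mapsto \varphi(g)$ to
$\psi_\nu \in F^*$ with $\|\psi_\nu\| \leq 2\|\varphi\|$. Then
$\psi_\nu(u_\nu x)=x(\Ndb_0)$. So the bounded operator
$\bigoplus_\nu \psi_\nu(\cdot) \, u_\nu e_0$ on $\ell^p(F)$ implements the
map $x \mapsto x(\Ndb_0)e_0$, which is not $w^*$-continuous.
\end{proof}

\section{Columns, and a triangular inequality}

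Two operations are available on columns over $X$: we may apply a
multiplier to some of the entries, and we may take a $w^*$-limit. If
these operations fail to commute, then alternating them truncates a
scalar matrix along a staircase. The resulting pattern is the one in
James's characterizations of superreflexivity \cite{J}.

\begin{lemma} \label{tri}
Let $1 \leq p<\infty$, and let $X \subset B(E,F)$ be column dual with
constant $\lambda$. Let $z$ be a singular limit of a contractive left
multiplier $T$ of $X$. Then for every scalar $m \times k$ matrix
$[c_{li}]$, and all $j_1,\dots,j_m \in \{1,\dots,k\}$,
$$
\|z\| \, \Bigl(\sum_{l=1}^m \Bigl|\sum_{i \leq j_l}c_{li}\Bigr|^p\Bigr)^{1/p}
\; \leq \; \lambda^k \sup_{v_1,\dots,v_k \in \Ball(F)}
\Bigl(\sum_{l=1}^m \Bigl\|\sum_{i=1}^k c_{li}v_i\Bigr\|^p\Bigr)^{1/p}.
$$
\end{lemma}

\begin{proof}
Let $(x_\alpha)$ be a net as in the definition of a singular limit. For
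$0 \leq s \leq k$ and $y_1,\dots,y_s \in \Ball(X)$, let
$Y_s(y_1,\dots,y_s)$ be the column whose $l$th entry is
$$
\begin{cases}
\ \sum_{i \leq s}c_{li}y_i & \text{if } j_l \leq s, \\[3pt]
\ \sum_{i \leq s}c_{li}Ty_i+\bigl(\sum_{s<i \leq j_l}c_{li}\bigr)z
& \text{if } j_l>s .
\end{cases}
$$
Let $M_s$ be the supremum of the norms of these columns. Then $M_0$ is
the left side of the desired inequality. Taking $v_i=y_i\xi$, we see that
$M_k$ is at most the supremum on the right side. It remains to show that
$M_{s-1} \leq \lambda M_s$ for $1 \leq s \leq k$.

In the column $Y_s(y_1,\dots,y_{s-1},x_\alpha)$, apply $T$ to the entries
with $j_l=s$. Since $\|(Ty)\xi\| \leq \|y\xi\|$, the new column has norm at
most $M_s$. Its entries with $j_l<s$ depend on $\alpha$ through the term
$c_{ls}x_\alpha$, which tends to $0$. Its entries with $j_l \geq s$ depend
on $\alpha$ through $c_{ls}Tx_\alpha$, which tends to $c_{ls}z$. Thus its
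entrywise $w^*$-limit is exactly $Y_{s-1}(y_1,\dots,y_{s-1})$, and this
column has norm at most $\lambda M_s$.
\end{proof}

\section{Multipliers and superreflexivity}

\begin{theorem} \label{main}
Let $E$ be a Banach space, let $F$ be superreflexive, and let
$1 \leq p<\infty$. Every left multiplier of a column dual space
$X \subset B(E,F)$ is $w^*$-continuous.
\end{theorem}

\begin{proof}
By Pisier's theorem \cite{Pi1}, there are finite constants $q \geq 2$ and
$C$ such that every martingale $(f_j)$ with values in $\Ball(F)$ satisfies
\begin{equation} \label{cot}
\sum_j {\mathbb E}\|f_j-f_{j-1}\|^q \leq C .
\end{equation}
The differences have norm at most $2$, so we may increase $q$ and $C$ and
assume that $q \geq p$. By scaling and (\ref{dT}), it suffices to prove
that every singular limit $z$ of a contractive left multiplier is $0$.

Let $k=2^n$. We apply Lemma \ref{tri} to a matrix whose rows are indexed
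by the dyadic subintervals $I$ of $\{1,\dots,k\}$ with at least two
points. Let $I^-$ and $I^+$ be the left and right halves of $I$. Put
$t_I=|I|/(nk)$, so that $\sum_I t_I=1$. Set $j_I=\max I^-$, and
$$
c_{Ii}=\frac{t_I^{1/p}}{|I|}\bigl(\chi_{I^-}(i)-\chi_{I^+}(i)\bigr).
$$
Then $\sum_{i \leq j_I}c_{Ii}=t_I^{1/p}/2$, so the left side in the lemma
is $\|z\|/2$.

Given $v_1,\dots,v_k \in \Ball(F)$, write
$\sum_i c_{Ii}v_i=t_I^{1/p}\Delta_I$. Give $\{1,\dots,k\}$ the uniform
probability, and let $f_0,\dots,f_n$ be the dyadic martingale with
$f_n(i)=v_i$. On an interval $I$ of length $2^{n-j+1}$ we have
$f_j-f_{j-1}=\pm\Delta_I$. By H\"older's inequality and (\ref{cot}),
$$
\Bigl(\sum_I t_I\|\Delta_I\|^p\Bigr)^{1/p} \leq
\Bigl(\sum_I t_I\|\Delta_I\|^q\Bigr)^{1/q} =
\Bigl(\frac1n\sum_{j=1}^n{\mathbb E}\|f_j-f_{j-1}\|^q\Bigr)^{1/q}
\leq (C/n)^{1/q}.
$$
Hence $\|z\| \leq 2(C/n)^{1/q}$ for every $n$, and $z=0$.
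\end{proof}

\begin{corollary} \label{char}
For a Banach space $F$ and $1<p<\infty$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $F$ is superreflexive;
\item[{\rm (ii)}] for every $E$, all left multipliers of column dual
subspaces of $B(E,\ell^p(F))$ are $w^*$-continuous;
\item[{\rm (iii)}] all left multipliers of completely dual subspaces of
$B(\ell^p,\ell^p(F))$ are $w^*$-continuous.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main}, applied to $\ell^p(F)$, shows that (i) implies (ii).
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition
\ref{exF}.
\end{proof}

{\bf Remarks.} (1) \ If $F$ is reflexive but not superreflexive, then
$\ell^p(F)$ is a reflexive space on which the conclusion of Theorem
\ref{main} fails. The theorem also fails for $p=\infty$, even on Hilbert
space. For in that case column duality is the same as $(1,1)$-duality,
and Proposition \ref{exN} applies.

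\smallskip

(2) \ For Hilbert space, (\ref{cot}) is just the orthogonality of
martingale differences. So we have a proof of \cite[Theorem 4.1]{BM}
which uses no $C^*$-algebra theory. In the operator space case, the fact
that columns suffice can also be deduced from \cite{BM}, by passing to
the matrix norms $\sup \{ \|y\xi\|_c : \xi \in \Ball(\ell^2_n) \}$.

\section{Finitely many rows, and nearly dual operator spaces}

In this section $E$ and $F$ are Hilbert spaces and $p=2$.

\begin{theorem} \label{rows}
If $X$ is an $(N,1)$-dual operator space and $T$ is a contractive left
multiplier of $X$, then $d(T) \leq N^{-1/2}$. No bound smaller than
$(2N+1)^{-1/2}$ is valid.
\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{exN}. For the first, let $z$ be
a singular limit of $T$, with associated net $(x_\alpha)$. For $t \geq 0$
and $m \geq 1$, let ${\rm H}(t,m)$ be the statement that
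\begin{equation} \label{H}
\bigl\|\bigl(c(Tx+t\mu z)+c'u, \; y\bigr)\bigr\|_c^2
\; \leq \; \|(x,u,y)\|_c^2+|\mu|^2
\end{equation}
for all $x,u \in X$, $y \in X^{m-1}$, $\mu \in \Cdb$, and $c,c' \geq 0$ with
$c^2+c'^2=1$. By the Cauchy--Schwarz inequality, ${\rm H}(0,N)$ holds. We
claim that
$$
{\rm H}(t,m) \ \Longrightarrow \ {\rm H}(\sqrt{t^2+1},m-1),
\qquad 2 \leq m \leq N .
$$
Granting this, we obtain ${\rm H}(\sqrt{N-1},1)$. Taking $c=1$, $u=0$,
$x=x_\alpha$ and $\mu=\sqrt{N-1}$ there gives
$\|Tx_\alpha+(N-1)z\|^2 \leq N$. In the limit $\|Nz\|^2 \leq N$, and the
theorem follows from (\ref{dT}).

To prove the claim, fix $r,s>0$ with $r^2+s^2=1$, and put
$\tau=\sqrt{t^2+s^2}$. Let $x,u \in X$, $y \in X^{m-2}$ and $\mu \in \Cdb$,
and put $\beta=s\mu/\tau$. In (\ref{H}) replace
$$
x \ \text{ by } \ rx+s\beta x_\alpha, \qquad
y \ \text{ by } \ (sx-r\beta x_\alpha, \, y), \qquad
\mu \ \text{ by } \ t\mu/\tau .
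$$
Rotating two entries of a column does not change its norm. So the right
side becomes
$$
\|(x,\beta x_\alpha,u,y)\|_c^2+t^2|\mu|^2/\tau^2
\; \leq \; \|(x,u,y)\|_c^2+|\mu|^2 .
$$
The column on the left has $m \leq N$ entries, so we may pass to its
$w^*$-limit. Since $s\beta+t^2\mu/\tau=\tau\mu$, we obtain
\begin{equation} \label{step}
\bigl\|\bigl(c(rTx+\tau\mu z)+c'u, \; sx, \; y\bigr)\bigr\|_c^2
\; \leq \; \|(x,u,y)\|_c^2+|\mu|^2 .
\end{equation}

We remove the factor $r$ by feeding the entry $sx$ back into
(\ref{step}). Fix $x,u,y,\mu,c,c'$, with $c'>0$. Put $w=Tx+\tau\mu z$, and
for $j \geq 0$ put
$$
\nu_j=\bigl(c'^2+c^2(1-s^{2j})\bigr)^{1/2}, \qquad
u_j=\nu_j^{-1}\bigl(c'u+c(1-s^{2j})w\bigr).
$$
Then $u_0=u$ and $u_j \to cw+c'u$. Also
$\nu_{j+1}^2=(crs^j)^2+\nu_j^2$, and
$$
u_{j+1}=\frac{crs^j}{\nu_{j+1}}\bigl(rT(s^jx)+\tau \, (rs^j\mu) \, z\bigr)
+\frac{\nu_j}{\nu_{j+1}}u_j .
$$
Thus (\ref{step}) gives
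$$
\|(u_{j+1},s^{j+1}x,y)\|_c^2 \; \leq \;
\|(u_j,s^jx,y)\|_c^2+r^2s^{2j}|\mu|^2 .
$$
Summing over $j$, and using $\sum_j r^2s^{2j}=1$, we get
$$
\|(cw+c'u,y)\|_c^2 \; \leq \; \|(x,u,y)\|_c^2+|\mu|^2 .
$$
By continuity this holds for $c'=0$ too. This is ${\rm H}(\tau,m-1)$, and
letting $s \to 1$ proves the claim.
\end{proof}

We can now say exactly which matrix norms the theorem of Blecher and
Magajna requires.

\begin{corollary} \label{shapes}
Let ${\mathcal S} \subset \Ndb^2$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] if an operator space is $(m,n)$-dual for all
$(m,n) \in {\mathcal S}$, then all its left multipliers are
$w^*$-continuous;
\item[{\rm (ii)}] the set $\{m : (m,n) \in {\mathcal S} \text{ for some } n\}$
is unbounded.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem \ref{rows} and Proposition \ref{exN}.
\end{proof}

Next we relax the requirement of isometry. If $X$ is $\lambda$-completely
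isomorphic to a dual operator space, then it inherits a predual, for
which it is column dual with constant $\lambda$. Let $\kappa(\lambda)$ be
the supremum of $d(T)$ over all contractive left multipliers of all such
spaces.

\begin{theorem} \label{stab}
Let $X$ be an operator space which is column dual with constant
$\lambda$, and let $T$ be a contractive left multiplier of $X$. Then
$$
d(T) \; \leq \; \frac{\pi\lambda^k}{\log k-1}, \qquad k=3,4,\dots .
$$
Moreover $\kappa(1+\epsilon) \sim \pi/\log(1/\epsilon)$ as
$\epsilon \to 0$.
\end{theorem}

\begin{proof}
As in the study of the triangular projection \cite{KP}, we test against a
Hilbert matrix. In Lemma \ref{tri} take $m=k$, $j_l=l$, and
$c_{li}=(l-i+\frac12)^{-1}$. The numbers $(j+\frac12)^{-1}$ are the Fourier
coefficients of a function of constant modulus $\pi$, namely
$\pi \sqrt{-1} \, e^{-\sqrt{-1}\,\theta/2}$ on $(0,2\pi)$. Hence $[c_{li}]$
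has norm at most $\pi$, and the supremum in the lemma is at most
$\pi\sqrt k$. On the other hand $\sum_{i \leq l}c_{li} \geq \log l$, and
$$
\Bigl(\sum_{l=1}^k(\log l)^2\Bigr)^{1/2} \; \geq \;
\frac{\log k!}{\sqrt k} \; \geq \; \sqrt k \, (\log k-1).
$$
Together with (\ref{dT}) this proves the inequality. If
$\lambda=1+\epsilon$, let $k$ be the integer part of
$1/(\epsilon\log(1/\epsilon))$. Then $\lambda^k \to 1$ and
$\log k \sim \log(1/\epsilon)$, which gives the upper estimate for
$\kappa$. The lower estimate is Proposition \ref{exlam}.
\end{proof}

\section{Unital spaces, and a theorem of Tomiyama}

Throughout this section $1<p<\infty$ and $F$ is uniformly smooth. We
write $1$ for $I_F$. The derivative of $\|\cdot\|^p$ is then uniformly
continuous on bounded subsets of $F$. Consequently the function
$$
\omega(\epsilon)=\sup_{\xi,\eta \in \Ball(F)}
\bigl(\|\xi+\epsilon\eta\|^p+\|\xi-\epsilon\eta\|^p-2\|\xi\|^p\bigr)
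$$
is $o(\epsilon)$ as $\epsilon \to 0$. The next two proofs play a first
order gain against a smaller loss, as does the proof of Tomiyama's
theorem which is adapted in \cite[Section 3]{BM}.

\begin{theorem} \label{usp}
If $1 \in X \subset B(F)$ and $X$ is $(2,2)$-dual, then every left
multiplier of $X$ is $w^*$-continuous.
\end{theorem}

\begin{proof}
Suppose that $aX \subset X$ and $a \neq 0$. Then $a=a1 \in X$. Let $z$ be a
singular limit of $x \mapsto ax$, with associated net $(x_\alpha)$. For
$t \geq 0$ let $h(t)$ be the norm of the row $[\,a \ \ tz\,]$. Fix $t$ and
$\epsilon>0$, and put $a'=a/h(t)$ and $z'=z/h(t)$. Consider
$$
Y_\alpha=\begin{bmatrix} a' & tz'+\epsilon a'x_\alpha \\
1 & -\epsilon x_\alpha \end{bmatrix} \in M_2(X).
$$
It takes $(\xi,\eta)$ to
$\bigl(a'(\xi+\epsilon x_\alpha\eta)+tz'\eta, \;
\xi-\epsilon x_\alpha\eta\bigr)$.
Since $[\,a' \ \ tz'\,]$ is a contraction,
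\begin{align*}
\|Y_\alpha(\xi,\eta)\|^p
&\leq \|\xi+\epsilon x_\alpha\eta\|^p+\|\eta\|^p
+\|\xi-\epsilon x_\alpha\eta\|^p \\
&\leq (1+\omega(\epsilon))\,(2\|\xi\|^p+\|\eta\|^p).
\end{align*}
This inequality is a bound on the norm of the matrix obtained from
$Y_\alpha$ by multiplying its first column by $2^{-1/p}$. So it passes to
the entrywise $w^*$-limit:
$$
\|a'\xi+(t+\epsilon)z'\eta\|^p+\|\xi\|^p
\; \leq \; (1+\omega(\epsilon))\,(2\|\xi\|^p+\|\eta\|^p).
$$
It follows that $h(t+\epsilon)^p \leq (1+2\omega(\epsilon))h(t)^p$. By
iteration,
$$
h(t)^p \; \leq \; (1+2\omega(t/n))^n \, h(0)^p \; \longrightarrow \; \|a\|^p
\qquad (n \to \infty).
$$
Thus $t\|z\| \leq \|a\|$ for all $t$, and $z=0$.
\end{proof}

\begin{theorem} \label{ualg}
Let $A$ be a closed subalgebra of $B(F)$ containing $1$.
\begin{enumerate}
\item[{\rm (1)}] If $A$ is $(2,1)$-dual, then $x \mapsto ax$ is
$w^*$-continuous on $A$ for every $a \in A$.
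\item[{\rm (2)}] Let $B$ be an algebra with $A \subset B \subset B(F)$, and
let $P$ be a linear projection of $B$ onto $A$ which is contractive on
$M_{2,1}(B)$. Then $P(ab)=aP(b)$ for all $a \in A$ and $b \in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
For contractions $a,b \in B(F)$ and $\zeta \in \Cdb$, the definition of
$\omega$ gives
\begin{equation} \label{par}
\|(a+\zeta ab, \; 1-\zeta b)\|_c^p \; \leq \; 2+\omega(|\zeta|).
\end{equation}

(1) \ Let $(x_\alpha)$ be a $w^*$-null net in $\Ball(A)$. Fix an
ultrafilter containing the tails of its index set, and let $Da$ be the
$w^*$-limit of $ax_\alpha$ along it. Then $D$ is a bounded linear map on
$A$, and it suffices to prove that $D=0$. Put $b=x_\alpha$ in (\ref{par}),
and pass to the limit. We obtain
\begin{equation} \label{Dineq}
\|a+\zeta Da\|^p+1=\|(a+\zeta Da, \; 1)\|_c^p \; \leq \; 2+\omega(|\zeta|),
\qquad a \in \Ball(A).
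\end{equation}
Thus $\|I_A+\zeta D\|^p \leq 1+\omega(|\zeta|)$, and so
$$
\|e^{\zeta D}\|=\lim_n\|(I_A+\zeta D/n)^n\| \leq 1, \qquad \zeta \in \Cdb .
$$
By Liouville's theorem $D=0$. (This last step is the classical fact that
an operator on a complex space with numerical radius zero vanishes
\cite{BK}.)

(2) \ Let $b$ be a contraction in ${\rm Ker}(P)$, and define $Da=P(ab)$ for
$a \in A$. Applying $P$ to the column in (\ref{par}) gives (\ref{Dineq})
again. Hence $D=0$. For general $b \in B$ it follows that
$P(a(b-Pb))=0$, which is the assertion.
\end{proof}

Taking Banach space adjoints turns rows over $B(F)$ into columns over
$B(F^*)$, for the conjugate exponent, and it reverses products. So if $F$
is uniformly convex, there is a right-handed version of Theorem
\ref{ualg} in terms of $1 \times 2$ rows. In particular:

\begin{corollary} \label{tom}
A $2$-contractive projection of a unital operator algebra onto a
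subalgebra containing the identity is a bimodule map over that
subalgebra.
\end{corollary}

For completely contractive projections this is due to Blecher and
Labuschagne \cite[Proposition 5.1]{BL}. For contractive projections it is
false \cite[Corollary 3.6]{BM2}.

\begin{corollary} \label{M2}
Let $X$ be a unital operator space such that $M_2(X)$ is isometric to a
dual Banach space. Then the corner $X$ is $w^*$-closed in $M_2(X)$, it is
$(2,2)$-dual, and all its left multipliers are $w^*$-continuous.
\end{corollary}

\begin{proof}
By \cite[Section 3]{BM}, if a nondegenerate operator module over a
$C^*$-algebra is isometric to a dual Banach space, then each element of
the $C^*$-algebra acts $w^*$-continuously. Apply this to the left and
right actions of $M_2$ on $M_2(X)$. It follows that the corner is
$w^*$-closed, and that $w^*$-convergence in $M_2(X)$ is entrywise
$w^*$-convergence. Thus $X$ is $(2,2)$-dual. Every left multiplier of $X$
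is implemented by an element of the $C^*$-envelope, in which $X$ sits
unitally \cite[Section 1]{B}. Now apply Theorem \ref{usp}.
\end{proof}

{\bf Remark.} By Proposition \ref{exN}, the identity cannot be omitted
from Theorem \ref{usp} or Theorem \ref{ualg} (1), even if $2$ is replaced
by a larger integer. The same example shows that our hypothesis is
strictly weaker than operator space duality. Take $X$ from that
proposition with $N=2$, and form the unital algebra of upper triangular
$2 \times 2$ matrices with scalars on the diagonal and $X$ in the corner.
A matrix over this algebra, with corner $x$ and with diagonal parts
$\alpha,\beta$ of norm less than $1$, is contractive exactly when
$\|(1-\alpha\alpha^*)^{-1/2}x(1-\beta^*\beta)^{-1/2}\| \leq 1$. So applying
$P_k$ to the corner is $2$-contractive, and the algebra is $(2,2)$-dual.
It is not column dual, since $X$ is not.

\section{Sakai's theorem for algebras on Banach spaces}

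For a reflexive space $G$ we give $B(G)$ its usual predual, the
projective tensor product of $G$ and $G^*$. Once a product is known to be
separately $w^*$-continuous, a $w^*$-continuous representation can be
found by the method of Le Merdy \cite{LM2} (see also \cite{D1}). We
include the argument, in order to keep track of the space and of the
matrix norms.

\begin{theorem} \label{sakai}
Let $1<p<\infty$, and let $A$ be a closed subalgebra of $B(F)$ with a
predual. Suppose that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $F$ is superreflexive, and $A$ is $(m,1)$-dual and
$(1,m)$-dual for all $m$;
\item[{\rm (b)}] $F$ is uniformly convex and uniformly smooth,
$I_F \in A$, and $A$ is $(2,1)$-dual and $(1,2)$-dual.
\end{itemize}
Then the product of $A$ is separately $w^*$-continuous. Moreover, there
is a reflexive space $G$ and an isometric, $w^*$-homeomorphic homomorphism
$\theta$ of $A$ onto a $w^*$-closed subalgebra of $B(G)$. One may take $G$
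to be an $\ell^p$-sum of quotients of subspaces of ultrapowers of
$\ell^p(F)$, and $\theta$ to be isometric on $M_{m,n}(A)$ whenever $A$ is
$(m,n)$-dual.
\end{theorem}

\begin{proof}
Left multiplications are $w^*$-continuous by Theorem \ref{main} or Theorem
\ref{ualg}. So are right multiplications, by the same results applied to
the algebra of adjoints in $B(F^*)$.

Suppose that $A$ is $(m,n)$-dual, and let $x \in M_{m,n}(A)$ with
$\|x\|>1$. By the Hahn--Banach theorem there is a contractive functional
$f=[f_{ij}]$ on $M_{m,n}(A)$, with $f_{ij} \in A_*$, such that $|f(x)|>1$.
Let $A$ act diagonally on $L=\ell^p(F)$, and consider the functionals
$$
y \mapsto \sum_{i,j}\langle y_{ij}\xi_j,\zeta_i\rangle, \qquad
\xi \in \Ball(\ell^p_n(L)), \ \ \zeta \in \Ball(\ell^p_m(L)^*).
$$
They norm $M_{m,n}(A)$, and they form an absolutely convex set, since
$L \oplus_p L \cong L$ as $A$-modules. By the bipolar theorem, $f$ is a
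pointwise limit of such functionals. Hence there is an ultrapower
$L_{\mathcal U}$, with its induced representation $\pi$ of $A$, such that
$$
f_{ij}(b)=\langle\pi(b)\xi_j,\zeta_i\rangle, \qquad b \in A,
$$
for some $\xi \in \Ball(\ell^p_n(L_{\mathcal U}))$ and
$\zeta \in \Ball(\ell^p_m(L_{\mathcal U})^*)$.

Let $A^1=A+\Cdb I_F$, which also acts on $L_{\mathcal U}$. Let $V$ be the
closed span of the vectors $\pi(c)\xi_j$, for $c \in A^1$. Let
$W \subset V$ be the common kernel of the functionals
$\zeta_i \circ \pi(b)$, for $b \in A^1$. Both spaces are invariant, so $\pi$
induces a representation $\theta_x$ on the reflexive space $G_x=V/W$. It
is contractive on matrices of every size. Since the $\xi_j$ lie in $V$ and
the $\zeta_i$ vanish on $W$, we have
$\|[\theta_x(x_{ij})]\| \geq |f(x)|>1$.

The classes of the $\pi(c)\xi_j$ span a dense subspace of $G_x$. The
$\zeta_i \circ \pi(b)$ separate the points of $G_x$, so by reflexivity they
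span a dense subspace of $G_x^*$. The corresponding coefficients of
$\theta_x$ are the functionals $y \mapsto f_{ij}(byc)$, which lie in $A_*$
by the first paragraph. As $A_*$ is norm closed, all coefficients of
$\theta_x$ lie in $A_*$.

Let $\theta$ be the $\ell^p$-sum of the $\theta_x$, over all $m,n,x$ as
above. Its coefficients lie in $A_*$ too, so it is $w^*$-continuous. It is
isometric on each $M_{m,n}(A)$ considered, and in particular on $A$.
By the Krein--Smulian theorem, it is a $w^*$-homeomorphism onto a
$w^*$-closed subalgebra.
\end{proof}

Let $SQ_p$ be the class of quotients of subspaces of $L^p$ spaces, where
$1<p<\infty$. These spaces are uniformly convex and uniformly smooth. The
class is stable under $\ell^p$-sums, ultrapowers, subspaces and quotients
(see e.g.\ \cite{D2}), and $SQ_2$ is the class of Hilbert spaces.

\begin{corollary} \label{sqp}
Let $F \in SQ_p$, and let $A$ be a closed subalgebra of $B(F)$ with a
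predual. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $A$ is completely dual;
\item[{\rm (ii)}] for some $G \in SQ_p$, there is a $w^*$-homeomorphic
homomorphism of $A$ onto a $w^*$-closed subalgebra of $B(G)$, which is
isometric on matrices of every size.
\end{itemize}
These hold whenever $A$ is $p$-completely isometric to the dual of a
$p$-operator space in the sense of {\rm \cite{D2}}, with the associated
predual.
\end{corollary}

\begin{proof}
Theorem \ref{sakai} shows that (i) implies (ii). The converse holds
because the matrix norms of $B(G)$ are suprema of moduli of
$w^*$-continuous functionals. The same is true, by definition, of the
matrix norms of a dual $p$-operator space.
\end{proof}

For $p=2$ this is the theorem of Le Merdy, Blecher and Magajna
\cite{LM2,B,BM}. The restriction $1<p<\infty$ is needed for separate
continuity. Indeed, if $F$ is a nonreflexive dual space, such as $\ell^1$
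or $\ell^\infty$, then $B(F)$ is completely dual for its natural predual,
but left multiplication by a $w^*$-discontinuous operator on $F$ is not
$w^*$-continuous (cf.\ \cite{GT}). Even for $p=2$, Corollary \ref{M2} and
Theorem \ref{sakai} give more in the unital case:

\begin{corollary}
Let $A$ be an operator algebra with an identity of norm $1$. Then $M_2(A)$
is isometric to a dual Banach space if and only if $A$ is
$2$-isometrically isomorphic to a $\sigma$-weakly closed operator algebra.
Given a predual of $M_2(A)$ of this kind, the isomorphism may be chosen
to be a $w^*$-homeomorphism.
\end{corollary}

Two points remain unsettled. First, we have located the best constant in
Theorem \ref{rows} only between $(2N+1)^{-1/2}$ and $N^{-1/2}$. Second, if
$F$ is an $L^p$ space in Corollary \ref{sqp}, our construction still
produces only a subquotient $G$ of an $L^p$ space. We do not know whether
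$G$ may be taken to be an $L^p$ space, which would make $A$ a dual
$L^p$-operator algebra in the sense of \cite{BP}.

\begin{thebibliography}{99}

\bibitem{Ben} G. Bennett, {\em Schur multipliers,} Duke Math. J. {\bf 44}
(1977), 603--639.

\bibitem{B} D. P. Blecher, {\em Multipliers and dual operator algebras,}
J. Funct. Anal. {\bf 183} (2001), 498--525.

\bibitem{BEZ} D. P. Blecher, E. G. Effros, and V. Zarikian, {\em One-sided
$M$-ideals and multipliers in operator spaces, I,} Pacific J. Math.
{\bf 206} (2002), 287--319.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, {\em Logmodularity and
isometries of operator algebras,} Trans. Amer. Math. Soc. {\bf 355}
(2003), 1621--1646.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and
their modules---an operator space approach,} Oxford Univ. Press, 2004.

\bibitem{BM} D. P. Blecher and B. Magajna, {\em Duality and operator
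algebras: automatic weak$^*$ continuity and applications,} J. Funct. Anal.
{\bf 224} (2005), 386--407; arXiv:math/0407220.

\bibitem{BM2} D. P. Blecher and B. Magajna, {\em Duality and operator
algebras II: Operator algebras as Banach algebras,} J. Funct. Anal.
{\bf 226} (2005), 485--493; arXiv:math/0408281.

\bibitem{BP} D. P. Blecher and N. C. Phillips, {\em $L^p$-operator
algebras with approximate identities, I,} Pacific J. Math. {\bf 303}
(2019), 401--457.

\bibitem{BK} H. F. Bohnenblust and S. Karlin, {\em Geometrical properties
of the unit sphere of Banach algebras,} Ann. of Math. {\bf 62} (1955),
217--229.

\bibitem{D1} M. Daws, {\em Dual Banach algebras: representations and
injectivity,} Studia Math. {\bf 178} (2007), 231--275.

\bibitem{D2} M. Daws, {\em $p$-operator spaces and
Fig\`a-Talamanca--Herz algebras,} J. Operator Theory {\bf 63} (2010),
47--83.

\bibitem{GT} E. Gardella and H. Thiel, {\em Preduals and complementation
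of spaces of bounded linear operators,} arXiv:1609.05326.

\bibitem{J} R. C. James, {\em Some self-dual properties of normed linear
spaces,} Ann. of Math. Studies {\bf 69}, Princeton Univ. Press, 1972,
159--175.

\bibitem{KN} S. Khot and A. Naor, {\em Approximate kernel clustering,}
Mathematika {\bf 55} (2009), 129--165.

\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, {\em The main triangle
projection in matrix spaces and its applications,} Studia Math. {\bf 34}
(1970), 43--68.

\bibitem{LM1} C. Le Merdy, {\em On the duality of operator spaces,} Canad.
Math. Bull. {\bf 38} (1995), 334--346.

\bibitem{LM2} C. Le Merdy, {\em An operator space characterization of dual
operator algebras,} Amer. J. Math. {\bf 121} (1999), 55--63.

\bibitem{Pi1} G. Pisier, {\em Martingales with values in uniformly convex
spaces,} Israel J. Math. {\bf 20} (1975), 326--350.

\bibitem{Pi2} G. Pisier, {\em Martingales in Banach spaces,} Cambridge
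Univ. Press, 2016.

\end{thebibliography}

\end{document}
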